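\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Isolation by distance across geographical barriers - genealogies in two-dimensional habitats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the two-dimensional stepping stone model with barriers of general shape and arbitrary permeability. We prove an explicit formula for the law of the coalescence time and for the probability of identity by descent. Its relative error is $O(\log N/N)$, where $N$ is the number of migrants between neighbouring demes, uniformly in the permeabilities, the sampling positions and the mutation rate. We also approximate the genealogy of a finite sample by a coalescent without spatial motion. At large distances we obtain the Wright--Mal\'ecot formula with the Green function of partially reflected Brownian motion. Near a barrier the formula is no longer linear in the Green function. Heterozygosity along an impermeable barrier is the square of its value in the open habitat, and two lineages sampled at a corner of angle $\theta$ stay distinct up to time $t$ with probability of order $(\log t)^{-2\pi/\theta}$. At a narrow gap in a barrier the exponent is $2-\sqrt2$.

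\medskip\noindent
\textbf{Keywords:} barriers to gene flow; isolation by distance; stepping stone model; coalescing random walks; partial reflection.\\
\textbf{2020 MSC:} 60K35, 60J27, 60J90, 92D10
\end{abstract}

\section*{Introduction}

Rivers, ridges, roads and shorelines restrict the movement of organisms, and over many generations they change who is related to whom. To recover such features from a genetic sample, one needs to predict the relatedness of two individuals from their positions.

In a homogeneous planar habitat the prediction is the Wright--Mal\'ecot formula \cite{Wright,Malecot,Sawyer,BDE}: the probability of identity by descent is proportional to the Green function of a single ancestral lineage. When there are barriers, it is usual to keep this proportionality and to change the Green function. This idea underlies the inference method of \cite{Ringbauer} and, in the language of electrical networks, the model of isolation by resistance \cite{McRae}.

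Forien \cite{Forien} proposed to develop a rigorous theory of isolation by distance with barriers, and he described the motion of one lineage in one dimension. Relatedness, however, is determined by the coalescence of several lineages, and most habitats have two dimensions. We treat this problem here. The proportionality turns out to be correct at large distances and incorrect near a barrier, and a single explicit formula covers both cases.

\paragraph*{Stepping stone model with barriers in the plane}
We use the planar version of Nagylaki's model \cite{Nagylaki}. Demes of equal size occupy the sites of $\Z^2$. Migration across a nearest neighbour edge $e$ is the same in both directions, and it is reduced by a factor $c_e\in[0,1]$ from its ordinary value. We call the family $(c_e)$ a \emph{landscape}. A barrier is a curve whose crossing edges have $c_e<1$.

\paragraph*{Ancestral lineages}
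We choose the unit of time so that the lineage of an individual, followed into the past, crosses the edge $e$ at rate $c_e$. Its transition probabilities $p_t(x,y)$ are symmetric. Two lineages in the same deme coalesce at rate $1/N$, where $N\ge1$. In these units $N$ is the number of migrants which cross an ordinary edge in each direction per generation. If $T$ is the coalescence time of lineages sampled at $x$ and $y$, and new alleles arise at rate $\mu$, the probability of identity by descent is
\[
F_\mu(x,y)=\E_{x,y}\big[e^{-2\mu T}\big].
\]
Write $p^0_t(x-y)$ for the transition probabilities when all $c_e=1$, and set
\[
g(t)=\int_0^t p^0_{2s}(0)\,ds=\frac{1}{8\pi}\log(1+t)+O(1).
\]

\paragraph*{A Wright--Mal\'ecot formula with barriers}
For a large class of barriers, which includes Lipschitz curves of any permeability, we show that
\begin{equation}\label{eq:intro}
1-F_\mu(x,y)=\exp\left(-\int_0^{1/\mu}\frac{p_{2s}(x,y)}{N+g(s)}\,ds+O\Big(\frac{\log (2+N)}{N}\Big)\right).
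\end{equation}
The error is uniform in $x$, $y$, $\mu$ and the permeabilities. For fixed $N$ it tends to zero as $|x-y|$ and $1/\mu$ grow. The numerator is the probability that independent lineages meet at time $s$. The denominator discounts the meetings of lineages which have coalesced shortly before. A typical meeting takes place far from the barriers, so the denominator does not depend on them.

Without barriers, \eqref{eq:intro} gives the classical value $1-F_\mu(x,x)\approx N/(N+g(1/\mu))$. Next to an impermeable straight barrier the numerator doubles, so this value is squared. Barton \cite{Barton} found from a diffusion approximation that the variance of allele frequencies doubles there, which is the first order of this effect when $F_\mu$ is small.

The motion of a single lineage near a barrier is now well understood. In one dimension it converges to partially reflected, or snapping out, Brownian motion \cite{Forien,Lejay,EFS}, and a version with a smooth membrane in higher dimension was obtained recently in \cite{EFPS}. Coalescence in a one-dimensional random environment is treated in \cite{ForienRE}. In the homogeneous plane or torus, genealogies are described in \cite{CG,CD,ZCD} and collisions in \cite{ET,NN}. The probability that $k$ planar walks do not meet before time $t$ is of order $(\log t)^{-k(k-1)/2}$ \cite{CMP,LTZ}. The effect of a wall on the density of annihilating walks was studied by non-rigorous renormalisation in \cite{RK}. We are not aware of an earlier statement of \eqref{eq:intro}, or of the exponents found below.

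Our proof follows the idea of deriving an effective rate equation by conditioning at an intermediate time, which is used in the homogeneous setting in \cite{vdBK,LTZ}. Those works rely on translation invariance and on the local limit theorem. Neither is available here. We replace them with an estimate on the loss of memory of a lineage which is uniform in the permeabilities, and we prove it by Widman's hole-filling method \cite{Widman}.

Section~\ref{sec:results} defines the admissible landscapes and states the results. Section~\ref{sec:walk} contains the estimates on a single lineage, and Section~\ref{sec:genealogy} the proof of the main theorem. Straight barriers, corners and gaps are treated in Section~\ref{sec:explicit}.

\section{Main results}\label{sec:results}

\subsection{Definition and examples of regular landscapes}

Let $|\cdot|$ be the supremum norm on $\Z^2$ and $B(x,r)=\{w:|w-x|\le r\}$. The generator of a lineage and its Dirichlet form are
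\[
Lf(x)=\sum_{y}c_{xy}(f(y)-f(x)),\qquad \D(f)=\sum_{\{x,y\}}c_{xy}(f(y)-f(x))^2 .
\]
We write $\D_S(f)$ for the last sum restricted to the edges with both ends in $S$. Norms and scalar products refer to the counting measure.

\begin{definition}\label{def:regular}
Fix $A\ge2$ and $R\in[1,\infty]$. A landscape is \emph{regular up to scale $R$} if the following hold for all $x\in\Z^2$ and all finite $r\in[1,R]$.
\begin{itemize}
\item[(H1)] (No traps.) For every finitely supported $f$, $\|f\|_2^2\le Ar^2\D(f)+Ar^{-2}\|f\|_1^2$.
\item[(H2)] (No bottlenecks.) For every $f$ there is a function $\tilde f$, equal to $f$ outside $B(x,Ar-1)$, such that
\[
\D_{B(x,Ar)}(\tilde f)\le A\big(\D_{B(x,Ar)}(f)-\D_{B(x,r)}(f)\big).
\]
\end{itemize}
Let $\mathcal B$ be the set of endpoints of the edges with $c_e<1$. The barriers are \emph{thin} if moreover
\begin{itemize}
\item[(H3)] $\#\{w\in B(x,r):\operatorname{dist}(w,\mathcal B)\le\rho\}\le Ar^2(\rho/r)^{1/A}$ for $1\le\rho\le r$.
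\end{itemize}
\end{definition}

There is a simple geometric criterion. The lines $\{w_1=\frac12\}$ and $\{w_2=\frac12\}$ form four half-lines. A \emph{cross} is a landscape in which the edges crossing each half-line share a common rate in $[0,1]$, and all other edges have rate $1$. The four rates are arbitrary. Crosses thus include straight barriers, barriers which end, corners and junctions.

We say that $c$ is an \emph{$A$-deformation} of $c'$ if there is an $A$-bi-Lipschitz bijection $\Phi$ of $\Z^2$ with the following property. For each edge $\{x,y\}$, the sites $\Phi x$ and $\Phi y$ are joined by a path of at most $A$ edges whose $c$-rates are at least $c'_{xy}/A$. The same is required of $\Phi^{-1}$, with $c$ and $c'$ exchanged.

\begin{proposition}\label{prop:lipschitz}
Suppose that on every box $B(x,R)$ the landscape coincides with an $A$-deformation of a cross. Then it is regular up to scale $R/A'$ with constant $A'$, where $A'$ depends only on $A$ and $R\ge A'$. Its barriers are thin if, in each of these boxes, the edges with $c_e<1$ lie within distance $A$ of the image under $\Phi$ of the coordinate axes.
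\end{proposition}

For example, let $\varphi:\Z\to\Z$ be Lipschitz. Give any rate $c\in[0,1]$ to the edges between $\{w_2>\varphi(w_1)\}$ and its complement, and rate $1$ to the others. The map $\Phi(w)=(w_1,w_2+\varphi(w_1))$ shows that this is a deformation of a straight barrier, with a constant independent of $c$. As the criterion is local, it covers well separated curves, open or closed, each with its own permeability. Taking $\Phi$ to be the identity, we also see that a cross remains regular if its rates are multiplied by arbitrary factors in $[1/A,1]$.

From now on, $C$ and the constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $A$ and on the sample size $k$, unless stated otherwise.

\subsection{Genealogies in a regular landscape}

Sample $k\ge2$ individuals at sites $z_1,\dots,z_k$, not necessarily distinct, and let $d=\min_{a\neq b}|z_a-z_b|$. Let $X^1,\dots,X^k$ be independent walks started from these sites. Attach to each pair $\alpha=\{a,b\}$ a \emph{clock}. Given the walks, the clocks are independent, and $\alpha$ rings at rate $N^{-1}\1_{\{X^a_t=X^b_t\}}$.

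The genealogy is a process $(\Pi_t)$ of partitions of $\{1,\dots,k\}$, started from singletons. The block with least element $a$ is located at $X^a_t$, and two blocks merge when the clock of their least elements rings. Let $T$ be the time of the first merger, which is the time of the first ring. Let $h_t(w)$ be the probability that two lineages sampled at $w$ have not coalesced by time $t$. Set
\[
\lambda_t(x,y)=\frac1N\sum_w p_t(x,w)p_t(y,w)h_t(w),\qquad
\bar\lambda_t(x,y)=\frac{p_{2t}(x,y)}{N+g(t)}.
\]
Errors will be measured by
\[
n_t=N+\log(8+t)\asymp N+g(t),\qquad \eps_t=\frac{\log n_t}{n_t}.
\]

\begin{theorem}\label{thm:main}
Suppose that the landscape is regular up to scale $R$, and let $N\ge1$.
\begin{itemize}
\item[(i)] For $0\le t_0\le t\le R^2$,
\[
\Big|\log\P(T>t\mid T>t_0)+\sum_{a<b}\int_{t_0}^t\lambda_s(z_a,z_b)\,ds\Big|\le C\eps_{t_0\vee d}.
\]
\item[(ii)] Let $\hat\Pi$ be the Markov chain on partitions, started from singletons, in which the blocks with least elements $a$ and $b$ merge at rate $\lambda_t(z_a,z_b)$ at time $t$. The total variation distance between $(\Pi_{2^j})_{1\le2^j\le R^2}$ and $(\hat\Pi_{2^j})_{1\le2^j\le R^2}$ is at most $C\eps_d$.
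\item[(iii)] If the barriers are thin, (i) and (ii) also hold with the explicit rate $\bar\lambda$ in place of $\lambda$.
\end{itemize}
\end{theorem}

The error in (i) is a relative error on $\P(T>t)$, so it remains informative when this probability is very small. If all the individuals are sampled at one site, $\hat\Pi$ is Kingman's coalescent with a deterministic time change.

\begin{remark}
When the barriers are not thin, (i) with $k=2$ and $z_1=z_2$ is a closed equation for $h$, up to the error. Let $\hat h$ solve the same equation without error. Gronwall's lemma and Lemma~\ref{lem:heat} give $\sup_w|\log(h_t(w)/\hat h_t(w))|\le C\eps_0(1+t)^{C/N}$. The equation thus determines $h$ asymptotically whenever $N\to\infty$ and $\log t=O(N)$.
\end{remark}

\begin{cor}\label{cor:identity}
Suppose that the landscape is regular up to scale $R$ and that its barriers are thin. Let $\mu\in(0,1]$ satisfy $\mu\ge R^{-2}$, and set $d=|x-y|$ and $n=n_{1/\mu}$. Then
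\begin{equation}\label{eq:nonlinear}
1-F_\mu(x,y)=\exp\Big(-\int_0^{1/\mu}\frac{p_{2s}(x,y)}{N+g(s)}\,ds+O(\eps_{d\wedge1/\mu})\Big).
\end{equation}
If in addition $d\ge \mu^{-1/2}/n$, then
\begin{equation}\label{eq:linear}
F_\mu(x,y)=\frac{1+O(\eps_{1/\mu})}{N+g(1/\mu)}\int_0^\infty e^{-2\mu s}p_{2s}(x,y)\,ds+O(n^{-4}).
\end{equation}
\end{cor}

\subsection{Straight barriers, corners and gaps}

Consider first a barrier of permeability $c\in[0,\frac12]$ along $\{w_1=\frac12\}$. Let $\bar y=(1-y_1,y_2)$ be the mirror image of $y$, and set
\[
d=|x-y|,\qquad\bar d=|x-\bar y|,\qquad m(\rho)=N+g(\rho^2\wedge\mu^{-1}).
\]

\begin{cor}\label{cor:straight}
Uniformly in $x$, $y$, $c$ and $\mu\in(0,1]$, up to a factor $\exp O(\eps_{d\wedge1/\mu})$,
\[
1-F_\mu(x,y)=
\begin{cases}
\dfrac{m(d)}{m(\infty)}\cdot\dfrac{m(\bar d)}{m(\bar d\vee c^{-1})}&\text{if $x$ and $y$ are on the same side,}\\[3mm]
\dfrac{m(d\vee c^{-1})}{m(\infty)}&\text{otherwise.}
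\end{cases}
\]
Now fix $N$, $\gamma>0$ and $\nu>0$, and let $c=\gamma/\ell$ and $\mu=\nu/\ell^2$. If $x,y\in\R^2$ are distinct and $x_1y_1\ne0$, then
\begin{equation}\label{eq:continuum}
\lim_{\ell\to\infty}(\log\ell)\,F_\mu(\lfloor\ell x\rfloor,\lfloor\ell y\rfloor)=4\pi\int_0^\infty e^{-2\nu s}\varrho^\gamma_{4s}(x_1,y_1)\,G_{4s}(x_2-y_2)\,ds .
\end{equation}
Here $G_t$ is the centred Gaussian density with variance $t$, and $\varrho^\gamma_t$ is the transition density of partially reflected Brownian motion with permeability $\gamma$, recalled in \eqref{eq:prbm}.
\end{cor}

The limit \eqref{eq:continuum} justifies a diffusion approximation of the kind used in \cite{Ringbauer}. At short distances, on the other hand, suppose that $c=0$ and that $x,y$ are adjacent to the barrier, on the same side, with $d\le\mu^{-1/2}$. Up to a factor $e^{O(\eps_0)}$,
\[
\frac{1-F_\mu(x,y)}{1-F_\mu(x,x)}=\Big(1+\frac{g(d^2)}N\Big)^2 .
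\]
This grows like $(\log d)^2$, while the effective resistance between $x$ and $y$ grows like $\log d$. Isolation by resistance therefore fails along a coast by an unbounded factor, even though migration is symmetric.

\begin{cor}\label{cor:corner}
Let $\theta\in(0,2\pi)$. Surround the wedge $\{w_2>\cot(\theta/2)|w_1|\}$ with an impermeable barrier, and sample $k$ individuals at its tip $(0,1)$. Then, uniformly in $t$ and $N$, with a constant depending on $\theta$ and $k$,
\[
\P(T>t)=\Big(\frac N{N+g(t)}\Big)^{\pi k(k-1)/\theta}e^{O(\eps_0)} .
\]
For fixed $N$, $(\log t)^{\pi k(k-1)/\theta}\,\P(T>t)$ has a positive finite limit. Moreover $g(t)^{-1}\int_0^t\1_{\{X^1_s=X^2_s\}}ds$ converges in law to a Gamma variable with shape $2\pi/\theta$ and scale $1$.
\end{cor}

The last statement is a version for wedges of the exponential limit law of Erd\H os and Taylor \cite{ET}. Our final result shows that (H2) cannot be dropped.

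\begin{theorem}\label{thm:gap}
Let the barrier $\{w_1=\frac12\}$ be impermeable, except for the edge between $(0,0)$ and $o=(1,0)$, which has rate $1$. Fix $N$ and sample two individuals at $o$. Then, for $t\ge2$ and with constants depending on $N$,
\[
\P(T>t)\asymp(\log t)^{-(2-\sqrt2)},\qquad\text{whereas}\qquad
\exp\Big(-\int_0^t\bar\lambda_s(o,o)\,ds\Big)\asymp(\log t)^{-1}.
\]
\end{theorem}

This landscape satisfies (H1) and (H3). Since $2-\sqrt2<1$, diversity is lost more slowly at the gap than in a habitat with no barrier.

\section{Random walks in regular landscapes}\label{sec:walk}

\subsection{Bounds on the transition probabilities}

\begin{lemma}\label{lem:heat}
Under (H1), for $t\le100R^2$,
\[
p_t(x,y)\le\frac C{1+t}\exp\Big(-\frac{|x-y|}{\sqrt{1+t}}\Big),\qquad p_{2t}(x,x)\ge\frac1{C(1+t)}.
\]
\end{lemma}

\begin{proof}
Let $r^2=2A\|f\|_1^2/\|f\|_2^2\ge1$. If $r\le R$, (H1) gives $\|f\|_2^4\le4A^2\D(f)\|f\|_1^2$. Otherwise $\|f\|_2^2\le2AR^{-2}\|f\|_1^2$. In both cases we have the Nash inequality
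\[
\|f\|_2^4\le C\big(\D(f)+R^{-2}\|f\|_2^2\big)\|f\|_1^2 .
\]
By \cite[Theorem~3.25]{CKS}, this inequality implies
\[
p_t(x,y)\le Ct^{-1}\exp\big(t/R^2-|\psi(x)-\psi(y)|+Ca^2t\big)
\]
for every $a\le1$ and every $a$-Lipschitz function $\psi$ which is constant outside a finite set. For $t\ge1$, take $\psi=(|\cdot-x|\wedge|y-x|)/\sqrt{1+t}$. For $t\le1$, use that the number of jumps is dominated by a Poisson variable with mean $4$. This proves the upper bound.

It follows that $p_t(x,\cdot)$ gives mass at least $\frac12$ to $B(x,C\sqrt{1+t})$. The lower bound is then the Cauchy--Schwarz inequality, since $p_{2t}(x,x)=\|p_t(x,\cdot)\|_2^2$.
\end{proof}

\subsection{Loss of memory}

Solutions of the heat equation can jump across a barrier, so we cannot expect a uniform H\"older estimate in space. The following estimate along the path of the walk is enough.

\begin{lemma}\label{lem:memory}
Assume (H1) and (H2). There is $\beta=\beta(A)\in(0,\frac14]$ with the following property. If $1\le t\le R^2$, $\|f\|_\infty\le1$, $\|f\|_1\le t$ and $\|Lf\|_\infty\le1/t$, then
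\[
\E_x|f(X_v)-f(x)|\le C(v/t)^\beta\qquad\text{for all }x\in\Z^2,\ v\le t.
\]
\end{lemma}

\begin{proof}
Fix a site $y$ and let $e(r)=\D_{B(y,r)}(f)$. We have $e(r)\le\langle f,-Lf\rangle\le1$. For $1\le r\le\sqrt t$, let $\tilde f$ be given by (H2) at $y$. By truncation we may assume that $|\tilde f|\le1$. Since $\tilde f-f$ is supported in $B(y,Ar-1)$,
\[
A\big(e(Ar)-e(r)\big)\ge\D_{B(y,Ar)}(\tilde f)\ge e(Ar)+2\langle\tilde f-f,-Lf\rangle\ge e(Ar)-Cr^2/t .
\]
Hence $e(r)\le(1-1/A)e(Ar)+Cr^2/t$. Define $\beta$ by $A^{-4\beta}=1-1/A$. Iterating until the radius exceeds $\sqrt t$ gives
\begin{equation}\label{eq:morrey}
\D_{B(y,r)}(f)\le C(r^2/t)^{2\beta}\qquad\text{for all }y\text{ and }r\ge1.
\end{equation}

Let $\Gamma(w)=\sum_{w'}c_{ww'}(f(w')-f(w))^2$. Cover $\Z^2$ by a grid of boxes of radius $\sqrt{1+r}$. Lemma~\ref{lem:heat} and \eqref{eq:morrey} give $\sum_wp_r(x,w)\Gamma(w)\lesssim(1+r)^{2\beta-1}t^{-2\beta}$. The martingale $f(X_v)-\int_0^vLf(X_r)dr$ has predictable variation $\int_0^v\Gamma(X_r)dr$. Therefore
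\[
\E_x\big[(f(X_v)-f(x))^2\big]\lesssim\frac{v^2}{t^2}+t^{-2\beta}\int_0^vr^{2\beta-1}dr\lesssim(v/t)^{2\beta}.\qedhere
\]
\end{proof}

\subsection{Deformations of a cross}

\begin{proof}[Proof of Proposition~\ref{prop:lipschitz}]
We first treat a cross. Each quadrant can be tiled by squares $Q$ of side $\lceil r\rceil$, whose edges all have rate $1$. The Poincar\'e inequality gives
\begin{equation}\label{eq:localnash}
\sum_Qf^2\lesssim r^2\D_Q(f)+r^{-2}\Big(\sum_Q|f|\Big)^2,
\end{equation}
and (H1) follows by summation.

For (H2) we may assume that $r$ is an integer. For $j=1,2$, define integer intervals $I_j\subset J_j$ as follows. If $|x_j|\le10r$, take $I_j=[1-12r,12r]$ and $J_j=[1-24r,24r]$. Otherwise take $I_j=[x_j-2r,x_j+2r]$ and $J_j=[x_j-4r,x_j+4r]$. Set $I=I_1\times I_2$, $J=J_1\times J_2$ and $S=J\setminus I$. Then $B(x,r)\subset I$.

The two lines cut $J$ into one, two or four rectangles $J^i$. The wall between two adjacent rectangles consists of the order of $r$ edges with a common rate, and a fixed proportion of these edges lie in $S$. Each $S^i=S\cap J^i$ is a frame, a U or an L, all of whose dimensions are of order $r$. Let $f^i$ be the mean of $f$ on $S^i$. The Poincar\'e and trace inequalities for such shapes give, for each row or column $V$,
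\[
\sum_{S^i}(f-f^i)^2\lesssim r^2\D_S(f),\qquad\sum_{S^i\cap V}(f-f^i)^2\lesssim r\,\D_S(f).
\]
If $J^i$ and $J^{i'}$ share a wall of rate $c$, the second bound yields $cr(f^i-f^{i'})^2\lesssim(1+cr)\D_S(f)$. Thus
\begin{equation}\label{eq:wall}
(cr\wedge1)(f^i-f^{i'})^2\lesssim\D_S(f).
\end{equation}

Group together the rectangles which are connected through walls with $cr\ge1$. Let $\bar f$ be the function on $J$ which is constant on each group and equal there to one of the $f^i$ of that group. By \eqref{eq:wall},
\[
\sum_S(f-\bar f)^2\lesssim r^2\D_S(f),\qquad\D_J(\bar f)\lesssim\D_S(f).
\]
Choose a $C/r$-Lipschitz function $\eta:J\to[0,1]$ which is $0$ on $I$ and $1$ on the outer layer of $J$. Set $\tilde f=\bar f+\eta(f-\bar f)$ on $J$, and $\tilde f=f$ elsewhere. Then
\[
\D_J(\tilde f)\lesssim\D_J(\bar f)+\D_S(f)+r^{-2}\sum_S(f-\bar f)^2\lesssim\D_S(f),
\]
which proves (H2). No constant depends on the four rates.

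Now consider a deformation. Summing along the paths in its definition, we see that the energy of $f$ on a set of edges is at most $C$ times the energy of $f\circ\Phi$ in the cross on a bounded neighbourhood of its preimage, and conversely. So \eqref{eq:localnash} gives the same inequality with $B(x,r)$ on the left and $B(x,Cr)$ on the right, as long as $Cr\le R$. Summing over a grid of boxes proves (H1).

For (H2), apply the result for the cross to $f\circ\Phi$, at the site $\Phi^{-1}x$ and with radius $Cr$, and compose the resulting function with $\Phi^{-1}$. If $C$ is large, the edges whose energy appears in the bound correspond to paths which avoid $B(x,r)$. Finally, the $\rho$-neighbourhood of the image of the axes has $O(r\rho)$ sites in $B(x,r)$, which gives (H3).
\end{proof}

\section{Genealogies}\label{sec:genealogy}

In this section the landscape is regular up to scale $R$. Let $(\F_t)$ be the filtration of the walks and the clocks, and let $u_t=\P(T>t)$. All estimates are uniform in the starting positions. By Jensen's inequality and Lemma~\ref{lem:heat}, for $t\le2R^2$,
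\begin{equation}\label{eq:jensen}
-\log u_t\le\frac1N\sum_{a<b}\int_0^tp_{2r}(z_a,z_b)\,dr\le\frac{C_1\log(1+t)}N .
\end{equation}
We often use that $n_t-n_v\le\log(t/v)$ for $v\le t$. In particular $n_v\asymp n_t$ if $t/v$ is at most a fixed power of $n_t$.

The proof rests on three lemmas. The first says that $u$ varies slowly. With $k=2$ it also applies to $h$.

\begin{lemma}\label{lem:slow}
For $0<v\le t\le R^2$ and $\zeta>0$,
\[
\log\frac{u_v}{u_t}\lesssim\frac{\log(2t/v)}{n_v},\qquad\frac{u_v}{u_t}\le C_\zeta\,(t/v)^\zeta .
\]
\end{lemma}

The second describes one time step. Fix $1\le t\le t'\le2t\wedge R^2$ and set
\[
n=n_t,\qquad\eps=\eps_t,\qquad s=t\,n^{-2/\beta},\qquad q_\alpha=\int_t^{t'}\lambda_r(z_a,z_b)\,dr\quad\text{for }\alpha=\{a,b\}.
\]
Let $E_\alpha$ be the event that $\alpha$ rings in $(t,t']$, and $D$ the event that some clock rings in $(s,t]$.

\begin{lemma}\label{lem:step}
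We have $q_\alpha\lesssim1/n$. Let $\xi$ and $\xi'$ be random variables with values in $[-1,1]$, such that $\xi'$ is $\F_s$-measurable and $\xi=\xi'$ outside $D$. Then, for $\alpha\ne\alpha'$,
\[
\big|\E[\xi(\1_{E_\alpha}-q_\alpha)]\big|+\E\big[|\xi|\1_{E_\alpha\cap E_{\alpha'}}\big]\lesssim\eps/n .
\]
If $\xi$ and $\xi'$ vanish on $\{T\le s\}$, the right-hand side can be multiplied by $u_t$.
\end{lemma}

The third computes $h$ at most sites.

\begin{lemma}\label{lem:typical}
Suppose that the barriers are thin. Let $1\le t\le R^2$ and $n=n_t$. There is a set $W$, which is empty if $t<n^4$, such that
\[
h_t(w)=\frac{N(1+O(\eps_t))}{N+g(t)}\quad\text{for }w\notin W,\qquad\sup_x\P_x(X_r\in W)\lesssim n^{-8}\quad\text{for }r\ge t/n^4 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:heat},
\[
\frac1N\int_0^{(d\vee1)\wedge R^2}p_{2r}(z_a,z_b)\,dr\lesssim\frac1{N(1+d)}\lesssim\frac1{n_d}.
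\]
Both $\lambda_r$ and $\bar\lambda_r$ are at most $p_{2r}/N$. With \eqref{eq:jensen}, this shows that the times before $d\vee1$ contribute $O(1/n_d)$ to each term in (i), and to the probability of a merger in $\Pi$ or $\hat\Pi$. We cut the later times into dyadic intervals. Since $n_{2^jv}\asymp n_v+j$ for $v\ge1$,
\begin{equation}\label{eq:sum}
\sum_{j\ge0}\frac{\eps_{2^jv}}{n_{2^jv}}\lesssim\eps_v .
\end{equation}
It is thus enough to show that each interval $(t,t']$ contributes an error $O(\eps/n)$.

(i) Apply Lemma~\ref{lem:step} with $\xi=\1_{\{T>t\}}$ and $\xi'=\1_{\{T>s\}}$. By the Bonferroni inequalities,
\[
\frac{u_{t'}}{u_t}=1-\sum_\alpha q_\alpha+O(\eps/n).
\]
The left-hand side is bounded below by Lemma~\ref{lem:slow}, and $q_\alpha\lesssim1/n$. Hence $\log(u_{t'}/u_t)=-\sum_\alpha q_\alpha+O(\eps/n)$.

(ii) Let $t=2^j$, $t'=2t$ and $\mathcal G=\sigma(\Pi_{2^i},\,0\le i\le j)$. Let $\xi$ be the sign of $\P(E_\alpha\mid\mathcal G)-q_\alpha$. It is a function of $(\Pi_{2^i})_{i\le j}$, and we let $\xi'$ be the same function of $(\Pi_{2^i\wedge s})_{i\le j}$. Lemma~\ref{lem:step}, used with this choice and with $\xi=\xi'=1$, gives
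\[
\E\big|\P(E_\alpha\mid\mathcal G)-q_\alpha\big|+\P(E_\alpha\cap E_{\alpha'})\lesssim\eps/n .
\]
Call $\alpha$ active for a partition if it consists of the least elements of two blocks. Unless two different clocks ring in $(t,2t]$, we obtain $\Pi_{2t}$ from $\Pi_t$ by merging the blocks of $\alpha$ if $\alpha$ is active and rings, and by doing nothing otherwise. The chain $\hat\Pi$ performs the single merger of an active $\alpha$ with probability $q_\alpha+O(n^{-2})$, and more than one merger with probability $O(n^{-2})$.

So the expected total variation distance between the law of $\Pi_{2t}$ given $\mathcal G$ and the transition law of $\hat\Pi$ from $\Pi_t$ is $O(\eps/n)$. We conclude by coupling the two sequences step by step.

(iii) Lemmas~\ref{lem:typical} and \ref{lem:heat} give, for $1\le r\le R^2$,
\[
|\lambda_r-\bar\lambda_r|\lesssim\eps_r\bar\lambda_r+\frac{n_r^{-8}}r\lesssim\frac{\eps_r}{r\,n_r}.
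\]
Replacing $\lambda$ by $\bar\lambda$ thus changes $q_\alpha$ by $O(\eps/n)$.
\end{proof}

It remains to prove the three lemmas and Corollary~\ref{cor:identity}.

\subsection{Slow variation of the survival probability}

Consider the clock of two walks started from $x$ and $y$. Decomposing according to its last ring, as in \cite{DE}, we get
\begin{equation}\label{eq:last}
\P(\text{ring in }(v,v'])=\frac1N\int_v^{v'}\sum_wp_r(x,w)p_r(y,w)\,h_{v'-r}(w)\,dr .
\end{equation}
Now decompose according to the first ring after $v$. The expected number of rings in $(v,2v']$ is at least
\[
\P(\text{ring in }(v,v'])\Big(1+\frac1N\inf_w\int_0^{v'}p_{2r}(w,w)\,dr\Big),
\]
and it equals $N^{-1}\int_v^{2v'}p_{2r}(x,y)dr$. By Lemma~\ref{lem:heat}, for $0<v<v'\le4R^2$,
\begin{equation}\label{eq:ring}
\P(\text{ring in }(v,v'])\lesssim\min\Big(\frac{\log(2v'/v)}{n_{v'}},\ \frac{v'-v}v\Big),
\end{equation}
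where the second bound comes from \eqref{eq:last} and $h\le1$.

\begin{proof}[Proof of Lemma~\ref{lem:slow}]
Let $\rho(v)=u_v/u_{2v}$. We claim that $\log\rho(v)\lesssim1/n_v$ for $v\le R^2$. By the Markov property at time $v/2$ and \eqref{eq:ring}, $\P(v<T\le2v)\le C_0u_{v/2}/n_v$. That is,
\begin{equation}\label{eq:induction}
1-\frac1{\rho(v)}\le\frac{C_0\,\rho(v/2)}{n_v}.
\end{equation}
Set $H=16^{C_1}\vee2$, and fix an integer $K\ge1$ with $K\log2\ge2C_0H$. For $v\le4^K$ the claim follows from \eqref{eq:jensen}.

For $v>4^K$, exactly $K$ of the times $v2^{-i}$ lie in $(2^K,4^K]$. By \eqref{eq:jensen}, the product of the corresponding values of $\rho$ is at most $1/u_{2\cdot4^K}\le H^K$. One of these values is therefore at most $H$. At the next of the times $v2^{-i}$, the right-hand side of \eqref{eq:induction} is at most $\frac12$, so that $\rho\le2\le H$. By induction this persists up to time $v$, and $1-1/\rho(v)\le C_0H/n_v\le\frac12$. The claim is proved.

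The first inequality of the lemma follows by summing over dyadic times. It implies the second when $n_v$ exceeds a constant depending on $\zeta$, and in particular when $v$ exceeds some $v_\zeta$. For $v<v_\zeta$, apply it from time $v_\zeta\wedge t$ and bound $1/u_{v_\zeta\wedge t}$ by \eqref{eq:jensen}.
\end{proof}

\subsection{Coalescence during one time step}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
\emph{Two rings are unlikely.} We first show that, conditionally on $\F_{s/2}$,
\begin{equation}\label{eq:two}
\P(D)\lesssim\eps,\qquad\P(D\cap E_\alpha)\lesssim\eps/n,\qquad\P(E_\alpha\cap E_{\alpha'})\lesssim\eps/n .
\end{equation}
The first bound is \eqref{eq:ring}. For the second, let $\sigma$ be the first ring after $s$, and use the strong Markov property at $\sigma$ together with \eqref{eq:ring}.
\begin{itemize}
\item The event $\{\sigma\le t/2\}$ has probability $O(\eps)$, and then $E_\alpha$ has conditional probability $O(1/n)$.
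\item The event $\{t/2<\sigma\le t-s\}$ has probability $O(1/n)$, and then $E_\alpha$ has conditional probability $O(\eps)$.
\item The event $\{t-s<\sigma\le t\}$ has probability $O(s/t)=O(n^{-2})$.
\end{itemize}

For the third bound, the same argument shows that with probability $O(\eps/n)$ there are two rings in $(t,t']$ more than $s$ apart. It remains to consider a ring of $\alpha$ and a ring of $\alpha'$ within time $s$ of each other. The clock $\alpha'$ involves a walk which $\alpha$ does not. Conditioning on the other walks, we see that the probability that both clocks have nonzero rate at two given times in $(t,t']$ is $O(t^{-2})$. The expected number of such pairs of rings is thus $O(s/t)$. This proves \eqref{eq:two}.

\smallskip
\emph{The probability of a ring given $\F_s$.} Let $\alpha=\{a,b\}$ and $Z_v=(X^a_v,X^b_v)$, and define
\[
\Psi(x,y)=\frac1N\int_t^{t'}\sum_wp_{r-s}(x,w)p_{r-s}(y,w)\,h_t(w)\,dr .
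\]
By \eqref{eq:last}, $\P(E_\alpha\mid\F_s)$ is the same expression evaluated at $Z_s$, with $h_{t'-r}$ in place of $h_t$. Since $h_{t'-r}\ge h_t$, \eqref{eq:ring} gives $\Psi\lesssim1/n$. For $r\le t'-s$, Lemma~\ref{lem:slow} gives $h_{t'-r}\le h_s\le(1+C\eps)h_t$. The other values of $r$ contribute $O(s/t)$. Hence
\begin{equation}\label{eq:psi}
\P(E_\alpha\mid\F_s)=\Psi(Z_s)+O(\eps/n).
\end{equation}
For $r\in[t,t']$ we have $h_r\le h_t\le(1+C/n)h_r$. The semigroup property therefore gives
\begin{equation}\label{eq:meanpsi}
q_\alpha\le\E[\Psi(Z_s)]\le(1+C/n)\,q_\alpha .
\end{equation}
In particular $q_\alpha\lesssim1/n$.

\smallskip
\emph{The position at time $s$ does not matter.} For fixed $y$ we have $\|\Psi(\cdot,y)\|_\infty\lesssim1$ and $\|\Psi(\cdot,y)\|_1\le t$. Let $P_v=e^{vL}$. The spectral theorem gives, for $v\in[t/2,2t]$,
\[
|LP_v\phi(x)|\le\|p_{v/2}(x,\cdot)\|_2\,\|LP_{v/2}\phi\|_2\lesssim t^{-3/2}\|\phi\|_2 .
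\]
Apply this with $v=r-s$ and $\phi=p_{r-s}(y,\cdot)h_t$, whose norm is $O(t^{-1/2})$. We get $\|L\Psi(\cdot,y)\|_\infty\lesssim1/t$. Lemma~\ref{lem:memory}, used in each variable in turn, now shows that for all starting points and all $v\le t$,
\begin{equation}\label{eq:forget}
\E|\Psi(Z_v)-\Psi(Z_0)|\lesssim(v/t)^\beta .
\end{equation}
Set $\Delta=|\Psi(Z_s)-\Psi(Z_0)|$. By the choice of $s$, $\E[\Delta]\lesssim n^{-2}$.

We need the same bound conditionally on $\{T>s\}$, an event whose probability may be very small. Let $v_i=s2^{-i}$. Write $\Psi(Z_s)-\Psi(Z_0)$ as the sum of its increments over the intervals $[v_{i+1},v_i]$. The Markov property, \eqref{eq:forget} and Lemma~\ref{lem:slow} with $\zeta=\beta/2$ give
\[
\E[\Delta\1_{\{T>s\}}]\lesssim\sum_{i\ge1}u_{v_i}(v_i/t)^\beta\lesssim u_s(s/t)^\beta\sum_{i\ge1}2^{-i\beta/2}\lesssim u_s\,n^{-2}.
\]
From \eqref{eq:psi}, \eqref{eq:meanpsi} and $\E[\Delta]\lesssim n^{-2}$, we also have
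\[
|\P(E_\alpha\mid\F_s)-q_\alpha|\le\Delta+C\eps/n .
\]

\smallskip
\emph{Conclusion.} Write
\[
\E[\xi(\1_{E_\alpha}-q_\alpha)]=\E\big[\xi'(\P(E_\alpha\mid\F_s)-q_\alpha)\big]+\E[(\xi-\xi')(\1_{E_\alpha}-q_\alpha)].
\]
The first term is $O(\eps/n)$ by the last step. The second is at most $2\P(D\cap E_\alpha)+2q_\alpha\P(D)$ in absolute value, and this is $O(\eps/n)$ by \eqref{eq:two}. The term with two clocks is also bounded by \eqref{eq:two}.

If $\xi$ and $\xi'$ vanish on $\{T\le s\}$, the first term gains a factor $u_s$. The others gain a factor $u_{s/2}$, because \eqref{eq:two} holds conditionally on $\F_{s/2}$. Finally $u_s\le u_{s/2}\lesssim u_t$ by Lemma~\ref{lem:slow}.
\end{proof}

\subsection{Coalescence away from the barriers}

We start with a classical renewal estimate, in a form which is uniform in $N$.

\begin{lemma}\label{lem:renewal}
Let $\eta$ be a non-negative non-increasing function such that $1=\eta_t+\int_0^tb(r)\eta_{t-r}\,dr$ for all $t$, where $b(r)\asymp1/(N(1+r))$. Then
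\[
\eta_t\Big(1+\int_0^tb\Big)=1+O(1/n_t).
\]
\end{lemma}

\begin{proof}
By monotonicity $\eta_t(1+\int_0^tb)\le1$, so that $\eta_t\lesssim N/n_t$. The equation at time $2t$ gives
\[
1\le\eta_t\Big(1+\int_0^tb\Big)+\frac C{N(1+t)}\int_0^t\eta_r\,dr .
\]
The last term is at most $C(1+t)^{-1}\int_0^tdr/n_r\lesssim1/n_t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
Let $\delta=n^{-8A-2}$. Suppose first that $\delta^2t<1$. Then $\log(8+t)\lesssim\log n$, and so $N\asymp n$. Both $h_t(w)$ and $N/(N+g(t))$ are $1-O(\eps_t)$, by \eqref{eq:jensen}, and we take $W=\emptyset$.

Otherwise let $W=\{w:\operatorname{dist}(w,\mathcal B)\le\delta\sqrt t\}$, and let $r=t/n^4$. By (H3), $W$ occupies a fraction $O((\delta n^2)^{1/A})=O(n^{-8})$ of each box of radius $\sqrt r$. Lemma~\ref{lem:heat} gives the second assertion at time $r$, and the Markov property extends it to later times.

Let $w\notin W$ and $v=\delta^3t$. By Doob's inequality, a walk started from $w$ reaches $\mathcal B$ before time $v$ with probability $O(\delta)$. Hence $h_v(w)=\eta_v+O(\delta)$, where $\eta$ is the function $h$ of the landscape without barriers. By \eqref{eq:last}, Lemma~\ref{lem:renewal} applies to $\eta$ with $b(r)=p^0_{2r}(0)/N$. Thus
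\[
h_v(w)=\frac{N(1+O(1/n))}{N+g(v)} .
\]
To conclude, note that $g(t)-g(v)\lesssim\log n$, and that $h_t(w)=(1+O(\eps_t))h_v(w)$ by Lemma~\ref{lem:slow}.
\end{proof}

\subsection{Probability of identity by descent}

\begin{proof}[Proof of Corollary~\ref{cor:identity}]
Let $t=1/\mu$, and let $\tau$ be an independent exponential time with rate $2\mu$. Then $1-F_\mu(x,y)=\E[u_\tau]$. For $v\le t$, Lemma~\ref{lem:slow} and the bound $n_t/n_v\le1+\log(t/v)$ give
\[
0\le\frac{u_v}{u_t}-1\le\frac{u_v}{u_t}\log\frac{u_v}{u_t}\lesssim\frac{(t/v)^{1/2}\log^2(2t/v)}n .
\]
For $v>t$, cover $(t,v]$ by $O(v/t)$ intervals of length $t/2$. Apply \eqref{eq:ring} to each of them, restarting the walks a time $t/2$ before it begins. This gives $0\le u_t-u_v\lesssim u_{t/2}\,v/(tn)\lesssim u_t\,v/(tn)$. Integrating against the law of $\tau$, we obtain
\begin{equation}\label{eq:Fu}
1-F_\mu(x,y)=(1+O(1/n))\,u_t .
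\end{equation}
Now \eqref{eq:nonlinear} follows from Theorem~\ref{thm:main}.

Decomposing according to the last ring before $\tau$, we have
\[
F_\mu(x,y)=\frac1N\int_0^\infty e^{-2\mu r}\sum_wp_r(x,w)p_r(y,w)\big(1-F_\mu(w,w)\big)\,dr .
\]
By \eqref{eq:Fu} and Lemma~\ref{lem:typical}, $1-F_\mu(w,w)=N(1+O(\eps_t))/(N+g(t))$ for $w\notin W$. So \eqref{eq:linear} will follow from
\[
\int_0^\infty e^{-2\mu r}\sum_{w\in W}p_r(x,w)p_r(y,w)\,dr\lesssim n^{-4}.
\]
We may assume that $t\ge n^4$. For $r\ge t/n^4$ we have $\sup p_r\lesssim n^4/t$, because this supremum is non-increasing in $r$, and the sum is $O(n^{-4}/t)$. For smaller $r$, the sum is at most $p_{2r}(x,y)\lesssim e^{-n/2}/(1+r)$, since $d\ge\sqrt t/n$. These times contribute $O(ne^{-n/2})$.
\end{proof}

\section{Explicit formulae}\label{sec:explicit}

Straight barriers and wedges are regular at all scales and thin, by Proposition~\ref{prop:lipschitz}.

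\subsection{Transition probabilities with a straight barrier}

\begin{proof}[Proof of Corollary~\ref{cor:straight}]
Set $\kappa_0=c$ and $\kappa_l=2c(1-c)(1-2c)^{l-1}$ for $l\ge1$. For $c>0$ this is a probability distribution. Let $e_1=(1,0)$ and
\[
K_t(v)=\sum_{l\ge0}\kappa_l\,p^0_t(v+le_1).
\]
Then, for $x_1\ge1$,
\begin{equation}\label{eq:images}
p_t(x,y)=
\begin{cases}
p^0_t(x-y)+p^0_t(x-\bar y)-K_t(x-\bar y)&\text{if }y_1\ge1,\\
K_t(x-y)&\text{if }y_1\le0.
\end{cases}
\end{equation}
Indeed, the right-hand side has the correct initial value and solves the heat equation in $y$ away from the barrier. On each side of the barrier, the equation reduces to the identity
\[
K_t(v)-(1-2c)K_t(v+e_1)=c\big(p^0_t(v)+p^0_t(v+e_1)\big),
\]
which follows from the definition of $\kappa$. This is the lattice form of the density found in \cite{Forien}, namely
\begin{equation}\label{eq:prbm}
\varrho^\gamma_t(a,b)=
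\begin{cases}
G_t(a-b)+G_t(a+b)-2\gamma\int_0^\infty e^{-2\gamma l}G_t(|a|+|b|+l)\,dl&\text{if }ab>0,\\
2\gamma\int_0^\infty e^{-2\gamma l}G_t(|a|+|b|+l)\,dl&\text{if }ab<0.
\end{cases}
\end{equation}

By Lemma~\ref{lem:heat}, the integral of $p^0_{2s}(v)/(N+g(s))$ over $s\le|v|^2$ is $O(1/n_{|v|})$. For larger $s$ we have $|p^0_{2s}(v)-g'(s)|\lesssim|v|^2/s^2$. Hence
\begin{equation}\label{eq:free}
\int_0^{1/\mu}\frac{p^0_{2s}(v)}{N+g(s)}\,ds=\log\frac{m(\infty)}{m(|v|)}+O(1/n_{|v|}).
\end{equation}
For $\rho\ge|v|$, the function $\log m(\rho)$ is $C/n_{|v|}$-Lipschitz in $\log(1+\rho)$. If $v_1\ge0$, then $|v+le_1|\asymp|v|\vee l$. Moreover $\sum_l\kappa_l|\log(c(1+l))|\le C$. So, for $v_1\ge 0$, \eqref{eq:free} remains true with $K_{2s}(v)$ on the left and $m(|v|\vee c^{-1})$ in place of $m(|v|)$ on the right. This is also true, trivially, for $c=0$. Inserting \eqref{eq:images} into \eqref{eq:nonlinear} gives the first assertion.

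When $c=\gamma/\ell$, the law of $l/\ell$ under $\kappa$ converges to the exponential law with rate $2\gamma$. By \eqref{eq:images} and the local limit theorem for $p^0$,
\[
\ell^2p_{2\ell^2s}(\lfloor\ell x\rfloor,\lfloor\ell y\rfloor)\longrightarrow\varrho^\gamma_{4s}(x_1,y_1)\,G_{4s}(x_2-y_2).
\]
Since $N+g(1/\mu)\sim(\log\ell)/4\pi$, \eqref{eq:continuum} follows from \eqref{eq:linear}. Lemma~\ref{lem:heat} provides the domination.
\end{proof}

\subsection{The Green function of a wedge}

\begin{proof}[Proof of Corollary~\ref{cor:corner}]
Constants may depend on $\theta$. Let $x=(0,1)$, and write $\|\cdot\|$ for the Euclidean norm. We claim that, for $r\ge2$,
\begin{equation}\label{eq:green}
U:=\int_0^\infty e^{-s/r^2}p_s(x,x)\,ds=\theta^{-1}\log r+O(1).
\end{equation}
For any $f$ we have $U\ge f(x)^2/(\D(f)+r^{-2}\|f\|_2^2)$. Take $f(w)=\log^+(r/\|w\|)$ in the wedge and $f=0$ elsewhere. Then $f(x)=\log r$, $\D(f)=\theta\log r+O(1)$ and $\|f\|_2^2\lesssim r^2$. This gives the lower bound.

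By Lemma~\ref{lem:heat} and the strong Markov property, $U$ exceeds the effective resistance between $x$ and $\{\|w\|>2r\}$ by at most a constant. We bound this resistance by Thomson's principle and the method of random paths \cite[Chapter~2]{LP}. Go up from $x$ to $(0,K)$, where $K$ is a large constant. From there, draw a ray with a uniform direction in the wedge, and follow the centres of the unit squares which it crosses. This path stays in the wedge.

Consider a horizontal and a vertical edge at $w$. The path uses them with probabilities at most $|w_1|/(\theta\|w\|^2)$ and $|w_2|/(\theta\|w\|^2)$ respectively, up to $O(\|w\|^{-2})$. The energy of the associated unit flow is thus at most
\[
\theta^{-2}\sum_w\|w\|^{-2}+O(1)=\theta^{-1}\log r+O(1),
\]
where the sum is over the sites of the wedge with $\|w\|\le2r$. This proves \eqref{eq:green}.

Since $p_s(x,x)\lesssim1/(1+s)$, it follows that $b(t)=\int_0^tp_{2s}(x,x)ds-(2\pi/\theta)g(t)$ is bounded. Integrating by parts,
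\[
\int_0^t\bar\lambda_s(x,x)\,ds=\frac{2\pi}\theta\log\frac{N+g(t)}N+\frac{b(t)}{N+g(t)}+\int_0^t\frac{b(s)g'(s)}{(N+g(s))^2}\,ds .
\]
The sum of the last two terms is $O(1/N)$, and it converges as $t\to\infty$. The first assertion now follows from Theorem~\ref{thm:main} with $t_0=0$. Letting $t_0\to\infty$ in the same theorem shows that $\log\P(T>t)+\binom k2\int_0^t\bar\lambda_s(x,x)ds$ converges, which gives the second.

Finally, for $k=2$ we have $\P(T>t)=\E[\exp(-N^{-1}\int_0^t\1_{\{X^1_s=X^2_s\}}ds)]$. With $N=g(t)/a$ and $a>0$ fixed, the first assertion shows that this Laplace transform converges to $(1+a)^{-2\pi/\theta}$.
\end{proof}

\subsection{Coalescence at a gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Constants may depend on $N$. Fold the plane onto $\{w_1\ge1\}$ by the reflection in the barrier. The folded lineages $\bar X^1$ and $\bar X^2$ are independent walks in the landscape with an impermeable straight barrier, which is regular and thin. By \eqref{eq:images}, their transition probabilities satisfy
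\[
\bar p_r(o,o)=\frac1{2\pi r}+O(r^{-2}).
\]
A lineage changes side at rate $1$ while its folded position is $o$. Equivalently, it chooses a side uniformly at rate $2$.

We therefore use three clocks. Clock $0$ is the clock of the pair $(\bar X^1,\bar X^2)$. For $a=1,2$, clock $a$ rings at rate $2\cdot\1_{\{\bar X^a_t=o\}}$. Let $\chi_t=1$ if the two lineages are on the same side, and $\chi_t=-1$ otherwise. Then $\chi$ is resampled uniformly at each ring of clock $1$ or $2$, and $T$ is the first ring of clock $0$ at which $\chi=1$. We include $\chi$ in the filtration.

Let us check that Lemma~\ref{lem:step} holds for these three clocks and this time $T$. Let $\eta_r$ be the probability that clock $1$ does not ring before $r$ when $\bar X^1_0=o$. For a walk started from $x$, the analogue of \eqref{eq:last} is
\[
\P(\text{ring in }(v,v'])=2\int_v^{v'}\bar p_r(x,o)\,\eta_{v'-r}\,dr .
\]
Lemma~\ref{lem:renewal} then gives $\eta_r=\pi/\log r+O(1/\log^2r)$, so $\eta$ satisfies the bounds of Lemma~\ref{lem:slow}. The other ingredients are as follows.
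\begin{itemize}
\item The proof of \eqref{eq:ring} applies to clocks $1$ and $2$, since $\bar p_r(x,o)\lesssim1/(1+r)\lesssim\bar p_r(o,o)$.
\item Lemma~\ref{lem:slow} holds for $u_t=\P(T>t)$. Its proof only uses that $T$ is a stopping time at which clock $0$ rings.
\item Among any two of the clocks, one involves a walk which the other does not. So \eqref{eq:two} holds.
\item For clocks $1$ and $2$ we take $\Psi(x)=2\eta_t\int_t^{t'}\bar p_{r-s}(x,o)\,dr$. It satisfies the same three bounds as before, and hence \eqref{eq:forget}.
\end{itemize}
The proof of Lemma~\ref{lem:step} thus applies without further change. For $t=2^j$ and $t'=2t$, up to errors $O(j^{-2}\log j)$, the three probabilities $q_\alpha$ are
\[
q_0=\int_t^{2t}\frac{\bar p_{2r}(o,o)}{N+g(r)}\,dr=\frac2j,\qquad q_1=q_2=2\eta_t\int_t^{2t}\bar p_r(o,o)\,dr=\frac1j .
\]

Set $u^\pm_j=\P(T>2^j,\ \chi_{2^j}=\pm1)$. Apply the lemma with $\xi=\1_{\{T>t,\,\chi_t=\pm1\}}$ and $\xi'=\1_{\{T>s,\,\chi_s=\pm1\}}$. If only clock $0$ rings in $(t,2t]$, the lineages coalesce exactly when $\chi_t=1$. If only clock $1$ or only clock $2$ rings, they do not coalesce and $\chi_{2t}$ is uniform. Up to errors $O((u_j^++u_j^-)j^{-2}\log j)$, we get
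\[
u^+_{j+1}=u^+_j-\frac3j\,u^+_j+\frac1j\,u^-_j,\qquad u^-_{j+1}=u^-_j+\frac1j\,u^+_j-\frac1j\,u^-_j .
\]
The positive quantity $w_j=u^+_j+(1+\sqrt2)u^-_j$ is comparable to $\P(T>2^j)$, and it satisfies
\[
w_{j+1}=w_j\Big(1-\frac{2-\sqrt2}j+O\Big(\frac{\log j}{j^2}\Big)\Big).
\]
Hence $w_j\asymp j^{-(2-\sqrt2)}$. The first assertion follows, since $\P(T>t)$ is monotone in $t$.

For the second assertion, note that
\[
p_t(o,o)=\tfrac12\bar p_t(o,o)+\tfrac12\P\big(\bar X^1_t=o,\text{ clock $1$ has not rung by time }t\big).
\]
The last probability is $O(\eta_{t/2}/t)=O(1/(t\log t))$. Therefore $\int_0^t\bar\lambda_s(o,o)\,ds=\log\log t+O(1)$.
\end{proof}

\end{document}
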